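\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ha}{\mathsf a}
\newcommand{\hb}{\mathsf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}

\title{\uppercase{Uniform bounds for finite orbits in surfaces with a double elliptic fibration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

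\begin{document}
\maketitle

\begin{abstract}
Let a complex surface carry two elliptic fibrations whose fibres meet in $d$ points, each with a non-torsion section. Corvaja, Tsimerman and Zannier showed that, in the non-isotrivial case over a number field, the finite orbits of the two translations lie on finitely many fibres. We prove that on a smooth fibre meeting such an orbit the section has order at most $(2d)^c$, with $c$ an absolute constant. The bound depends neither on the surface nor on the sections, and it cannot grow less than linearly in $d$. Isotrivial fibrations are allowed, and we determine the exceptions to which they lead.

More generally, a coset of a group of rank $r$ in a non-exceptional fibre contains at most $(2d)^c(r+1)\log(r+2)$ periodic points of the other translation. Up to the logarithm, the dependence on $r$ is best possible.
\end{abstract}

\section{Introduction}

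The starting point of this paper is a theorem of Corvaja, Tsimerman and Zannier \cite{CTZ}. It was prompted by the work of Cantat and Dujardin \cite{CD} on finite orbits of large automorphism groups of surfaces, and concerns the following situation.

\medskip

{\bf Double elliptic fibration}. Let $\X$ be a smooth complex projective surface with two distinct elliptic fibrations $\lambda,\mu:\X\to\P_1$, each having a zero section. Write $\E,\F$ for the two elliptic schemes, $E_a,F_b$ for the fibres of $\lambda,\mu$, and
$$
d=E_a\cdot F_b=\deg(\lambda,\mu)\ge1 .
$$
Non-torsion sections $\sigma$ of $\E$ and $\tau$ of $\F$ act on $\X$ by fibrewise translation, giving birational maps $\tilde\sigma,\tilde\tau$. As in \cite{CTZ}, let $O(p)$ be the set of those points $\tilde\sigma^m\tilde\tau^n(p)$, $m,n\ge0$, which are defined.

Theorem 1.1 of \cite{CTZ} assumes that the data are defined over a number field and that neither scheme is isotrivial. It says that the points with finite $O(p)$ lie on finitely many fibres $F_b$; equivalently, the order of $\tau(\mu(p))$ is bounded at these points. Using the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}, Dolce and Tropeano \cite{DT} have recently extended this to complex abelian fibrations of any dimension, only the first of which need be non-isotrivial. In both papers the bound depends in an unspecified way on the variety and on the sections. (For surfaces, \cite[Theorem D]{DT} gives an explicit bound on fibres containing infinitely many of the points in question.)

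\medskip

{\bf Goals}. We shall bound the order by a power of $d$ alone. We shall also treat infinite $\tilde\tau$-orbits, and replace non-isotriviality by a necessary and sufficient condition.

\medskip

{\bf An example}. No bound can grow less than linearly in $d$, even for non-isotrivial schemes. Let $\mu$ be a general pencil of plane cubics, with base points $q_1,\dots,q_9$, two of which give the zero section and $\tau$. There are infinitely many $b$ with $\tau(b)$ torsion \cite{CDMZ}. Pick smooth members $F_a,F_b$ with $\tau(a)$ torsion and $\tau(b)$ of large order $m$, and let $p_1,\dots,p_m$ be the $\tilde\tau$-orbit of a general $p\in F_b$. In general affine coordinates the $p_i$ and $q_k$ have distinct abscissae, and $(0:1:0)\notin F_a\cup F_b$. Choose a polynomial $f$ of degree $m$ such that $\Phi(x,y)=(x,y+f(x))$ sends every $p_i$ into $F_a$. One parameter remains free, so we can arrange that no $\Phi^{-1}(q_k)$ lies on $F_b$. Put $\lambda=\mu\circ\Phi$ and $\tilde\sigma=\Phi^{-1}\tilde\tau\Phi$, and resolve both pencils. Then $F_b$ is a smooth fibre and $O(p)$ is finite. The pencil $\lambda$ has degree $3m$, so the order of $\tau(b)$ is $m\ge d/9$.

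\medskip

{\bf About the surface}. We may and shall assume that no $(-1)$-curve is contracted by both fibrations. We also assume that $\E$ has bad reduction somewhere, since otherwise $\E$ is a product and $\sigma$ a constant of infinite order. Thus $\chi=\chi(\mathcal O_\X)\ge1$, and the canonical heights $\hat h(\sigma),\hat h(\tau)$ over the function field are positive.

Suppose that $\X$ arises from the relatively minimal model of $\lambda$ by $k$ blow-ups, with total exceptional divisors $Z_i$. Then $K_\X=(\chi-2)E_a+\sum Z_i$, while $K_\X\cdot F_b=0$ and $Z_i\cdot F_b\ge1$. Therefore
\begin{equation}\label{E.chi}
\chi\le2,\qquad k\le d .
\end{equation}
In particular $\E$ has at most $24$ points of bad reduction. The same holds for $\mu$ and $\F$.

\medskip

Let $\T$ be the union of the fibres $E_a$ for which $\sigma(a)$ is torsion or $\E$ has bad reduction at $a$. It contains every point with finite $\tilde\sigma$-orbit. Call a smooth fibre $F_b$ {\it special} if the pull-back of $\E$ by $\lambda:F_b\to\P_1$ has good reduction everywhere. There are no special fibres when $\E$ is non-isotrivial; they do occur for the linear fibrations of a Kummer surface. The letter $c$ denotes an absolute constant, not always the same, and the rank of an abelian group $G$ is $\dim G\otimes\Q$.

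\begin{theorem}\label{T.main}
Let $F_b$ be a smooth fibre which is not special, let $p\in F_b$, and let $G\subset F_b(\C)$ be a subgroup of finite rank $r$. Then
$$
\#\big(\T\cap(p+G)\big)\le(2d)^c\,(r+1)\log(r+2).
$$
On a special fibre, $\T$ contains a full coset of the torsion subgroup.
\end{theorem}

In particular every $\tilde\tau$-orbit on a smooth non-special fibre, finite or not, contains at most $(2d)^c$ periodic points of $\tilde\sigma$. For the sets $O(p)$ we obtain the following.

\begin{corollary}\label{C.main}
{\rm(i)} If $O(p)$ is finite and $p$ lies on a smooth non-special fibre $F_b$, then $\tau(b)$ has order at most $(2d)^c$.

{\rm(ii)} If some smooth fibre is not special, the points with finite $O(p)$ lie on at most $(2d)^c(1+\hat h(\tau))$ fibres $F_b$. Otherwise they are Zariski dense.
\end{corollary}

\begin{proof}[Deduction of the corollary]
If $p$ lies on a smooth $F_b$ and $O(p)$ is finite, then $\tau(b)$ is torsion and $p+\Z\tau(b)\subset\T$. So (i) is the case $r=0$ of the theorem.

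By \eqref{E.chi}, $\mu$ has $O(d)$ singular fibres. Suppose that some smooth fibre is not special. We claim that only $O(d)$ are special. We may assume that $\E$ is isotrivial, with minimal discriminant $\Delta$. Its pull-back has good reduction at $x\in E_a\cap F_b$ exactly when $12$ divides $(E_a\cdot F_b)_x\ord_a\Delta$. Hence some $E_a$ has a component $C$ with $C\cdot F_b>0$ whose multiplicity $n$ satisfies $12\nmid n\ord_a\Delta$. The curve $C$ is rational, $\mu$ has degree at most $d$ on it, and the reduced fibre has $O(d)$ singular points. So all but $O(d)$ fibres $F_b$ cut $C$ transversally away from these points, and are not special. Finally, $n\tau$ vanishes at no more than $n^2\hat h(\tau)+1$ points of good reduction, because the local heights at the bad points add up to at least $-\chi/2$. Summing over $n\le(2d)^c$ gives the bound in (ii).

If all smooth fibres are special, take any of the infinitely many on which $\tau(b)$ is torsion. All but finitely many points of the coset given by the theorem then have finite $O(p)$.
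\end{proof}

The factor $\hat h(\tau)$ in (ii) is needed. Indeed $n\tau$ vanishes on $\gg n^2$ fibres \cite{CDMZ}, and each smooth one contains common periodic points of $\tilde\sigma$ and $\tilde\tau^n$ which are fixed by the latter.

\subsection{A statement on torsion values}

The second fibration enters Theorem \ref{T.main} only through a single fibre. We shall deduce the theorem from a result on elliptic schemes over an elliptic base. A {\it torsion value} of a section $\sigma$ is a point $x$ of good reduction at which $\sigma(x)$ is torsion.

\begin{theorem}\label{T.base}
Let $F$ be a complex elliptic curve, $\A$ an elliptic curve over $\C(F)$ with at least one point of bad reduction, and $\sigma$ a non-torsion section. Let $s\ge1$ be an integer and assume one of the following.

{\rm(a)} $\A$ is non-isotrivial and has at most $s$ points of bad reduction.

{\rm(b)} $\A$ and $\sigma$ are pulled back, by a map $\lambda:F\to\P_1$ of degree at most $s$, from an isotrivial elliptic surface $\E$ with $\chi\le2$.

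\noindent Then a coset of a subgroup of rank $r$ of $F(\C)$ contains at most $(2s)^c(r+1)\log(r+2)$ torsion values of $\sigma$.
\end{theorem}

So $N$ torsion values generate a group of rank $\gg_s N/\log N$ once $N$ is large. Taking any $r+1$ torsion values and pulling back by an isogeny, one sees that the bound cannot be of smaller order than $s(r+1)$. We have not been able to reach this order: the best exponent $c$, and the need for the logarithm, remain open. The exponent given by our proof is large, and we do not compute it.

\subsection{On the method and related results}

(1) {\bf Uniformity in the section}. Statements of Zilber--Pink type, such as \cite{GH}, apply to one algebraic family at a time. Our data do not form a bounded family for given $d$ or $s$, since $\hat h(\sigma)$ is arbitrary. For a fixed elliptic surface, uniformity in the section was studied in another problem by DeMarco and Mavraki \cite{DM2}.

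(2) {\bf Energy}. We compare two heights on $F$: the N\'eron--Tate height, and the height of $\sigma(x)$, which is adelic by \cite{DM}. Their distance is an energy $I$. The plan of bounding such an energy below by the height of the data, and above by means of common small points, is due to DeMarco, Krieger and Ye \cite{DKY}. The main new step here is a lower bound which does not involve $\sigma$ (Proposition \ref{P.energy}). We also use the regularisation of Favre and Rivera-Letelier \cite{FRL} and an averaging argument of Hindry and Silverman \cite{HS}.

(3) {\bf The rank}. The uniform Mordell--Lang bounds of \cite{GGK} are exponential in $r$. In our problem an inequality in the spirit of Mumford \cite{M} shows that the torsion values are nearly orthogonal, and a trace computation then replaces sphere packing.

\section{Proofs}

We first prove Theorem \ref{T.base} over $\Qbar$; the appendix extends it to $\C$. All implied constants are absolute. Points of the base where the scheme has bad reduction are called {\it bad points}, $j$ is the $j$-invariant of $\A$, and $T\subset F$ is the set of torsion values. We fix a set $S\subset F$ of at most $14s$ points, containing the bad ones.

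In case (a), $S$ is the set of bad points. Off $S$ the zeros of $j$ and of $j-1728$ have orders divisible by $3$ and $2$, and $j$ has no poles. So the Hurwitz formula gives $\deg j\le6s$.

In case (b) we may assume that $\sigma$ has two torsion values on $\P_1$, say $a_0$ and $\infty$. Let $A$ consist of $a_0$ and the bad points of $\E$, and put $S=\lambda^{-1}(A\cup\{\infty\})$. The minimal discriminant of $\E$ is
$$
\Delta=\prod_{a\in A}(\lambda-a)^{12\alpha_a},\qquad\sum_{a\in A}\alpha_a=\chi\le2,
$$
with $\alpha_{a_0}=0$ and $1/6\le\alpha_a<1$ otherwise. The scheme becomes constant on adjoining $\Delta^{1/12}$. A point $x\in\lambda^{-1}(a)$ with ramification index $n_x$ is bad exactly when $n_x\alpha_a\notin\Z$.

\subsection{Heights and energy}

Let $K$ be a number field over which the data and the finitely many points under discussion are defined. Sums $\sum_v$ over its places carry the weights $[K_v:\Q_v]/[K:\Q]$, so they do not depend on $K$. Put $\epsilon_v=1$ for infinite $v$ and $\epsilon_v=-\log|6|_v$ for finite $v$. Let $F_v$ be the Riemann surface or Berkovich curve over $\C_v$. We normalise $dd^c\log|z|=\delta_0$. For the facts recalled next see \cite[Ch.~VI]{Sil}, \cite{BP} and \cite{Th}.

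If $v$ is infinite or $|j(F)|_v>1$, write $F_v=\G_m/q^\Z$ with coordinate $u$, taking $|q|\le e^{-\pi\sqrt3}$ at infinite places. Put
$$
\ell_v=-\log|q|,\qquad t=-\log|u|:F_v\to\Sigma_v=\R/\ell_v\Z,\qquad\varpi_v=du/u .
$$
At the other places $\ell_v=0$, $\Sigma_v$ is a point and $\varpi_v$ is a N\'eron differential. For finite $v$ we view $\Sigma_v$ as the skeleton of $F_v$. Let $\nu_v$ be the Haar probability measure of $F_v$ (of $\Sigma_v$, if $v$ is finite). Put $\ell=\sum_v\ell_v\ge1$.

Every $x\in F(\C_v)$ is the centre of a unit disc with a coordinate $z_x$ such that $dz_x=\varpi_v$ at $x$. At infinite places $z_x=\log(u/u(x))$, and at finite places the disc is the residue disc. Put $\|x-y\|_v=|z_x(y)|$ on this disc and $\|x-y\|_v=1$ elsewhere. For $\rho\le1$ let $D(x,\rho)$ be the open disc $|z_x|<\rho$. Let $\delta_{x,\rho}$ be the uniform probability measure on its boundary, a Dirac mass if $v$ is finite.

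The N\'eron function is
\begin{equation}\label{E.green}
g_v(x,y)=\frac{\ell_v}2B_2\Big(\Big\{\frac{t(x)-t(y)}{\ell_v}\Big\}\Big)-\log\|x-y\|_v+O(1),
\end{equation}
where $B_2(X)=X^2-X+\frac16$. We have $dd^cg_v(\cdot,y)=\nu_v-\delta_y$ and $\int g_v(\cdot,y)\,d\nu_v=0$. For $x\ne y$ we have $\sum_vg_v(x,y)=h(x-y)$, where $h$ is the N\'eron--Tate height of the divisor $(0)$.

The form $\langle\alpha,\alpha'\rangle_v=\iint g_v\,d\alpha\,d\alpha'$ is positive semidefinite on linear combinations of measures with continuous potentials. Indeed $\langle\alpha,\alpha\rangle_v$ is the Dirichlet integral of the potential of $\alpha$. Moreover, for $x\ne y$,
\begin{equation}\label{E.circles}
\begin{aligned}
\langle\delta_{x,\rho},\delta_{x,\rho}\rangle_v&=\ell_v/12-\log\rho+O(1),\\
\langle\delta_{x,\rho},\delta_{y,\rho'}\rangle_v&\le g_v(x,y)+O(\rho^2+\rho'^2).
\end{aligned}
\end{equation}

For a nonzero rational function $f$, let $L_f:\Sigma_v\to\R$ be the mean of $\log|f|$ on the circles $t=\mathrm{const}$ (its restriction to $\Sigma_v$, if $v$ is finite). This function is affine between the images of the zeros and poles, with integer slopes of size at most $\deg f$. By \eqref{E.green},
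\begin{equation}\label{E.trop}
\log|f(y)|=L_f(t(y))+\sum_x\ord_x(f)\log\|y-x\|_v+O(\deg f).
\end{equation}
In \eqref{E.green}, \eqref{E.circles} and \eqref{E.trop} the error terms are absent at finite places.

\medskip

Let $\Lambda_v(x)$ be the N\'eron local height of $\sigma(x)$ on the fibre over $x$. Let $D_\sigma$ be the $\Q$-divisor whose coefficients are the local heights of $\sigma$ over the function field. Its degree is $\hat h(\sigma)$, which is positive because there is a bad point. We use the following theorem of DeMarco and Mavraki \cite[Theorem 1.1 and \S4]{DM}, which builds on work of Silverman and holds over any base curve.

\begin{lemma}\label{L.DM}
The functions $\Lambda_v$ are the Green functions of a continuous semipositive adelic metric on $D_\sigma$, with arithmetic self-intersection zero. The associated height $h_\sigma(x)$ is the canonical height of $\sigma(x)$ whenever $x$ is not bad.
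\end{lemma}

Let $\beta_v$ be the curvature of this metric divided by $\hat h(\sigma)$, a probability measure. Put
$$
\phi_v(x)=\int g_v(x,y)\,d\beta_v(y),\qquad I_v=\langle\beta_v,\beta_v\rangle_v\ge0,\qquad I=\sum_vI_v .
$$
Move the origin of $F$ so that $D_\sigma/\hat h(\sigma)$ is $\Q$-linearly equivalent to $(0)$. Comparing curvatures, we see that the normalised metric corresponds to Green functions $g_v(\cdot,0)-\phi_v+k_v$ with constants $k_v$. Its self-intersection is $\sum_v\int(k_v-\phi_v)\,d(\nu_v+\beta_v)=2\sum_vk_v-I$. This vanishes, so
\begin{equation}\label{E.height}
h_\sigma(x)/\hat h(\sigma)=h(x)-\sum_v\phi_v(x)+I/2 .
\end{equation}
It is essential for us that bad points behave like torsion values.

\begin{lemma}\label{L.bad}
For $x\in T\cup S$ we have $h(x)+I/2\le\sum_v\phi_v(x)$.
\end{lemma}

\begin{proof}
By \eqref{E.height} it suffices to prove $h_\sigma(x)\le0$ at a bad point $x$; in case (b) we do this on $\P_1$ and pull back. Take an equation $Y^2=X^3+a_4X+a_6$, minimal at $x$, with discriminant $\Delta$. Let $P$ be a nonzero multiple of $\sigma$ reducing to a smooth point $\bar P$ of the singular cubic. Write $X(P)=U/W$, with $U,W$ regular and not both zero at $x$. The coefficient of $D_P$ at $x$ is $\frac12\ord_xW+\frac1{12}\ord_x\Delta$. Hence $h_P(x)$ is the sum over $v$ of the limits at $x$ of
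$$
\Lambda_{P,v}+\tfrac12\log|W|+\tfrac1{12}\log|\Delta| .
$$
Tate's series for the local height bounds this expression by
$$
\tfrac12\log\max(|U|,|W|)+\log\max(1,|a_4|,|a_6|)+O(\epsilon_v).
$$
So $h_P(x)$ is at most half the Weil height of $X(\bar P)$, plus a constant independent of $P$. Now replace $P$ by $nP$. We have $h_{nP}=n^2h_P$, by the quasi-quadraticity of local heights. The Weil height of $X(n\bar P)$ grows at most linearly in $n$, because $\bar P$ lies in $\G_m$ or $\G_a$. Thus $h_P(x)\le0$, and so $h_\sigma(x)\le0$.
\end{proof}

\subsection{The local measures}

Suppose that over an open set the fibres are $\G_m/Q^\Z$ and the section is $U$, with $Q,U$ analytic units. Put $\hb=-\log|Q|$ and $\ha=-\log|U|/(2\hat h(\sigma))^{1/2}$. The formula
$$
\Lambda_v=\frac\hb2B_2\Big(\frac{\log|U|}{\log|Q|}\Big)-\log\Big|(1-U)\prod_{n\ge1}(1-Q^nU)(1-Q^n/U)\Big|
$$
gives
\begin{equation}\label{E.betti}
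\beta_v=dd^c(\ha^2/\hb),\qquad\ha,\hb\ \hbox{harmonic},\quad\hb>0 .
\end{equation}
One may subtract from $\ha$ any real multiple of $\hb$. Our estimates will use this shape of $\beta_v$ and its total mass, but not the size of $\sigma$. Put
$$
m_v(x,\rho)=\int_0^\rho\beta_v(D(x,\rho'))\,\frac{d\rho'}{\rho'} .
$$
Since $dd^c\phi_v=\nu_v-\beta_v$, Jensen's formula gives
\begin{equation}\label{E.jensen}
\phi_v(x)\le\langle\beta_v,\delta_{x,\rho}\rangle_v+m_v(x,\rho).
\end{equation}

At a finite place, to {\it trim} a disc or annulus is to remove a collar of logarithmic width $c_0\epsilon_v$ at each end other than a puncture. Here $c_0$ is a sufficiently large absolute constant. The next lemma holds over any base curve.

\begin{lemma}\label{L.finite}
Let $v$ be finite.

{\rm(i)} Suppose that $|j|>1$ on an open annulus or punctured disc without bad points. After trimming, $\beta_v$ is carried there by the skeleton, and has density $\gamma\hb^{-3}$ with respect to length. Here $\gamma\ge0$ is constant and $\hb=\log|j|$ is affine.

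{\rm(ii)} Suppose that an open disc has no bad point except possibly its centre $x$. On the trimmed disc, either $|j|\le1$ throughout or $|j|>1$ throughout. If $x$ is not a pole of $j$, the trimmed disc has measure zero.
\end{lemma}

\begin{proof}
Let $p\in\{2,3\}$. Let $f$ be meromorphic on an annulus or punctured disc with coordinate $z$, with finitely many zeros and poles, all of order divisible by $p$. Then $f=z^nf_0^p(1+f_1)$, where $f_0$ is rational in $z$, $|f_1|<1$ and $f_1$ has no constant term. Removing collars of width $L$ makes $|f_1|<e^{-L}$. So $f$ becomes a $p$-th power after removing collars of width $O(\epsilon_v)$ and substituting $z=z_1^p$. We use this a bounded number of times.

(i) One such square root turns $\A$ into a Tate curve, with $|Q|=|j|^{-1}$. The section lifts to a unit $U$, since a Berkovich annulus is contractible. The functions $\ha,\hb$ are affine on the skeleton and locally constant off it, and $(\ha^2/\hb)''=2(\ha'\hb-\ha\hb')^2\hb^{-3}$.

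(ii) The $2$-torsion is \'etale over the punctured disc. So two square roots and a cube root as above bring $\A$ to the form $Y^2=X(X-1)(X-k)$, where $k$ and $1-k$ are units off the centre. Ordering the roots suitably, we have $|k(x)|\le1=|1-k(x)|$. Then $|1-k|=1$ on the disc, and after shrinking it $|k-k(x)|<|2|^6$.

If $|k(x)|<|16|$, then $|j|=|16/k|^2>1$ throughout. If moreover $x$ is not a pole, the density in (i) is constant on an infinite ray, hence zero.

If $|k(x)|\ge|16|$, then $|j|\le1$ throughout. An integral change of variables, with scaling factor of absolute value at least $|2|$, gives the central fibre a smooth integral equation. The same change of variables does so for all fibres, with the same reduction $\bar E$. In the new coordinates $\Lambda_v=\frac12\log^+|X(\sigma)|$. So $\beta_v$ can charge only points of type 2 at which the reduction of $X(\sigma)$ is nonconstant. Such a point would give a nonconstant map $\P_1\to\bar E$, which is impossible.
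\end{proof}

\begin{lemma}\label{L.infinite}
Let $v$ be infinite, and suppose that $D(x,2\rho)$ has no bad point except possibly $x$. Put $m(t)=m_v(x,\rho e^{-t})$ for $t\ge0$.

{\rm(i)} If $x$ is not bad, then $m(t)\ll e^{-2t}\beta_v(D(x,\rho))$.

{\rm(ii)} If $x$ is not a pole of $j$, then $m(t)\ll e^{-t/6}$.

{\rm(iii)} If $x$ is a pole of $j$, then $m(t)\ll M^2/t$, where $M-1$ is the maximum of $\log^+|j|$ on $|z_x|=\rho$.
\end{lemma}

\begin{proof}
The arguments work with any fixed ratio greater than $1$ in place of $2$.

(i) Arrange $\ha(x)=0$ in \eqref{E.betti}. Then $m(t)$ is the mean of $\ha^2/\hb$ on the circle of radius $\rho e^{-t}$. Harnack's inequality gives $\hb\asymp\hb(x)$, and the mean of $\ha^2$ decreases at least like $e^{-2t}$. So $m(t)\ll e^{-2t}m(0)$. Also $m(0)\le m(t)+t\beta_v(D(x,\rho))$. Taking for $t$ a large constant gives $m(0)\ll\beta_v(D(x,\rho))$.

(ii) Apply (i) after the substitution $z_x=z^{12}$.

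(iii) After a quadratic substitution we have a Tate curve, with $Q$ vanishing to some order $n\ge1$ at $x$ and $U$ meromorphic. Subtract a multiple of $\hb$ to make $\ha$ harmonic at $x$. Then $\ha^2/\hb$ tends to $0$ at $x$, so $m(t)$ is again its mean. By the Schwarz lemma and Harnack's inequality, $\hb\asymp\hb_0+nt$ on the circle with parameter $t$. Here $\hb_0$, the mean of $\hb$ for $t=0$, is $\ll M$. The mean of $\ha^2$ does not increase with $t$, so $m(t)\ll m(0)M/t$. Also $m(0)\le m(t)+O(t)$. Taking for $t$ a large multiple of $M$ gives $m(0)\ll M$.
\end{proof}

We measure how closely the points of $S$ approach one another by
$$
\kappa_v=(2c_0+3)\epsilon_v+\max_{x\ne y\in S}\log\frac1{\|x-y\|_v},\qquad\rho_v=e^{-\kappa_v},\qquad\kappa=\sum_v\kappa_v ,
$$
an empty maximum being $0$. Let $\Theta_v$ be the complement in $F(\C_v)$ of the discs $D(x,\rho_v)$, $x\in S$. At infinite places it is a deformation retract of $F_v\setminus S$. Recall that in case (a) the monodromy group has finite index in $SL_2(\Z)$.

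\begin{lemma}\label{L.j}
In case {\rm(a)} we have $\log^+|j|=L_j^+\circ t+O(s\kappa_v)$ on $\Theta_v$, and $\min L_j^+\ll s\kappa_v$. Here $L_j^+=\max(L_j,0)$.
\end{lemma}

\begin{proof}
Let $v$ be finite and $y\in\Theta_v$. By Lemma \ref{L.finite}(ii), $\log^+|j|$ is constant on the disc obtained by trimming $D(y,\rho_v)$. The boundary point of that disc lies within $2\kappa_v$ of $\Sigma_v$, and $\log|j|$ has slopes at most $6s$. This gives the first assertion. A zero of $j$ lies either in $\Theta_v$ or in some $D(x,\rho_v)$ with $x\in S$, and in the latter case $|j|\le1$ on that disc. This gives the second.

Let $v$ be infinite and $y\in\Theta_v$. If $j$ has no zero in $D(y,\rho_v/2)$, apply \eqref{E.trop}. Otherwise the Schwarz--Pick lemma for the period map on $D(y,\rho_v)$ shows that $|j|\ll1$ on $D(y,\rho_v/2)$. Averaging \eqref{E.trop} over the boundary of this disc gives $L_j^+(t(y))\ll s\kappa_v$, so the first assertion holds again. Finally $|j|\ll1$ somewhere on $\Theta_v$. Otherwise the period map would send the universal cover of $\Theta_v$ into a single horodisc, and the monodromy would fix a cusp.
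\end{proof}

Put $Y_v=s(\ell_v+\kappa_v)$. In case (a) the lemma gives $\log^+|j|\ll Y_v$ on $\Theta_v$. We deduce that in both cases, and at all places,
\begin{equation}\label{E.tail}
m_v(x,\rho_ve^{-t})\ll Y_v^2/t\qquad(x\in S,\ t>0).
\end{equation}
This is immediate from Lemmas \ref{L.finite} and \ref{L.infinite}, except when $v$ is finite and $x$ is a pole of $j$. In that case $\hb=\hb_0+nt$ on the ray towards $x$, with $n\ge1$ and $0\le\hb_0\ll Y_v$. By Lemma \ref{L.finite}(i) the disc $D(x,\rho_ve^{-t})$ has mass at most $\hb_0^2/(\hb_0+nt)^2$, and \eqref{E.tail} follows by integration.

\medskip

{\bf The measure $\beta_v$ is not flat}. Let $v$ be infinite, and give $F_v$ the flat metric $|\varpi_v|$. Locally off $S$, write the fibres as $\C/(\Z+\Z\omega)$ and let $w$ be an elliptic logarithm of $\sigma$. With derivatives taken in a flat coordinate, put
$$
\vartheta=|\omega'|/\im\omega\quad\hbox{in case (a)},\qquad\vartheta=|w''/w'|\quad\hbox{in case (b)}.
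$$

\begin{lemma}\label{L.rigid}
If $y$ has flat distance at least $R>0$ from $S$, then
$$
I_v\gg\min(1,R\vartheta(y))^{16}\,\frac{R^4}{(1+R)\ell_v^2}.
$$
\end{lemma}

\begin{proof}
Take the disc of radius $R$ about $y$ in the universal cover, and rescale it to $|z|<1$. Since $R\ll\ell_v$, it covers each point of $F_v$ at most $O(1+R)$ times. On it $\nu_v=\frac{R^2}{4\ell_v}dd^c|z|^2$. With $\psi=-4\ell_vR^{-2}\phi_v$ we therefore have
$$
\tilde\beta:=4\ell_vR^{-2}\beta_v=dd^c(|z|^2+\psi),\qquad\eta^2:=\int_{|z|<1}|\nabla\psi|^2\ll\frac{(1+R)\ell_v^2}{R^4}I_v .
$$
It suffices to prove $R\vartheta(y)\ll\eta^{1/8}$ when $\eta$ is small. In that case a test function shows that $\tilde\beta$ has bounded mass on $|z|<1/2$.

Apply a real affine map to $\omega$, subtract from $w$ a real combination of $1$ and $\omega$, and rescale $w$. This does not change $\vartheta$, and we may arrange
$$
\omega(0)=i,\qquad w(0)=0,\qquad\tilde\beta=dd^c\Psi,\quad\Psi=(\im w)^2/\im\omega .
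$$
By the proof of Lemma \ref{L.infinite}(i), $\im w$ is bounded in $L^2$ on $|z|=1/2$. So every derivative of $w$, $\omega$ and $\Psi$ is bounded on $|z|\le1/4$ in terms of its order only.

Let $f$ be the Laplacian of $\Psi-|z|^2$, which is also that of $\psi$. Convolve $f$ with a test function of mass $1$ at scale $\varepsilon$, whose moments of orders $1$ to $5$ vanish. We find that the derivatives of $f$ at $0$ of order at most $4$ are $O(\eta\varepsilon^{-6}+\varepsilon^6)$. Take $\varepsilon=\eta^{1/12}$. Then the matrix of coefficients of $z^k\bar z^l$ in $\Psi$, $1\le k,l\le3$, is
\begin{equation}\label{E.matrix}
\mathrm{diag}(1,0,0)+O(\eta^{1/2}).
\end{equation}
In case (b) these are the coefficients of $|w|^2/2$, so $w''(0)/w'(0)\ll\eta^{1/2}$, as required.

In case (a) put $\zeta=(\omega-i)/(\omega+i)$ and $W=(1-\zeta)w/\sqrt2$. A direct computation gives
$$
\Psi=\frac{|W|^2+\re(\bar\zeta W^2)}{1-|\zeta|^2}-\re\frac{W^2}{1-\zeta},
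$$
and the last term is harmonic. By \eqref{E.matrix}, $|W'(0)|$ is close to $1$. Use $W$ as coordinate and write $\zeta=\zeta_1W+\zeta_2W^2+\cdots$. The coefficients $c_{kl}$ of $W^k\bar W^l$ in $\Psi$ form a Hermitian matrix with
$$
c_{11}=1,\quad c_{21}=\bar\zeta_1/2,\quad c_{31}=0,\quad c_{22}=\re\xi,\quad c_{33}=|\xi|^2,
$$
where $\xi=\zeta_2+|\zeta_1|^2$. This matrix is obtained from \eqref{E.matrix} by multiplying on both sides by bounded matrices, so its $2\times2$ minors are $O(\eta^{1/2})$. Two of them are $|\xi|^2$ and $\re\xi-|\zeta_1|^2/4$. Hence $R\vartheta(y)\asymp|\zeta_1|\ll\eta^{1/8}$.
\end{proof}

\begin{lemma}\label{L.arch}
At every infinite place, $I_v\gg(\rho_v/\ell_v)^{20}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L.rigid} with $R=\rho_v$, it suffices to find $y\in\Theta_v$ with $\vartheta(y)\gg1/\ell_v$.

In case (a), note that $\Theta_v$ has intrinsic diameter $O(\ell_v)$. So its fundamental group is generated by based loops of length $O(\ell_v)$. By the Margulis lemma, the elements of $SL_2(\Z)$ moving a given point of the upper half-plane by less than an absolute constant generate an elementary group. Hence the image of one of our loops under $\omega$ has hyperbolic length $\gg1$. This length is the integral of $\vartheta$ along the loop.

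In case (b), continuation along $|z_x|=\rho_v$ about a bad point $x$ multiplies $w'$ by a twelfth root of unity other than $1$. So the integral of $\vartheta$ on this circle is $\gg1$.
\end{proof}

\subsection{A lower bound for the energy}

\begin{proposition}\label{P.energy}
We have $\ell+\kappa+\max_{x\in S}h(x)\le(2s)^{O(1)}I$.
\end{proposition}

The next three lemmas bound the three terms on the left by means of $I$ and of one another.

\begin{lemma}\label{L.S}
For $x\in S$ and $n\ge1$ we have $h(x)\ll n^2I+s(\ell+\kappa)/n$.
\end{lemma}

\begin{proof}
Apply \eqref{E.jensen} with $\rho=\rho_ve^{-nY_v}$. By the Cauchy--Schwarz inequality, \eqref{E.circles} and \eqref{E.tail},
$$
\phi_v(x)\le O\big((nY_vI_v)^{1/2}+Y_v/n\big)\le O\big(n^2I_v+Y_v/n\big).
$$
This holds also for $Y_v=0$, as \eqref{E.tail} then gives $m_v(x,1)=0$. Sum over $v$ and use Lemma \ref{L.bad}.
\end{proof}

\begin{lemma}\label{L.HS}
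Let $0\ne x\in F(\Qbar)$, and let the integer $n$ exceed a suitable absolute constant. Put $\xi_v(x)=-\log\|x\|_v$ for finite $v$, and $\xi_v(x)=\log^+(n^{-2}\|x\|_v^{-1})$ for infinite $v$. Then
$$
\sum_{v\mid\infty}\xi_v(x)\ll n^2h(x)+\frac{\ell+\log n}n,\qquad
\sum_{v\nmid\infty}\xi_v(x)\ll n^2h(x)+\frac\ell n+\log n .
$$
\end{lemma}

\begin{proof}
If $x$ has finite order $m\le n$, then $\xi_v(x)=0$ at infinite places. At finite places the formal group gives $\|x\|_v\ge|m|_v$, and we are done.

Otherwise $x,2x,\dots,nx$ are distinct. We claim that
$$
\sum_{1\le i\ne k\le n}g_v(ix,kx)\ge n(n-1)\xi_v(x)-O\big(n(\ell_v+\epsilon_v\log n)\big).
$$
If $\xi_v(x)>0$, each term is at least $\xi_v(x)$ by \eqref{E.green}. If $\xi_v(x)=0$, apply positivity and \eqref{E.circles} to $\sum_i\delta_{ix,\rho}$, with $\rho=1$ at finite places and $\rho=1/n$ at infinite ones. This proves the claim. Summed over $v$, its left side is at most $n^4h(x)$.
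\end{proof}

\begin{lemma}\label{L.ell}
We have $\ell\le(2s)^{O(1)}(I+\kappa)$.
\end{lemma}

\begin{proof}
Define $V=V_v:\Sigma_v\to\R$ by $V=L_j^+$ in case (a), and by
$$
V=\min_{a\in A}L_{f_a},\qquad f_a=(\lambda-a)^{12}/\Delta,
$$
in case (b). It has slopes $O(s)$. Write $\osc V=\max V-\min V$.

\medskip

{\bf The function $V$ oscillates}. We first show that
\begin{equation}\label{E.osc}
\ell\le12\sum_v\osc V_v+O(s\kappa).
\end{equation}
Let a rational function have the expansion $b_vz_x^k+\cdots$ at $x$, with $b_v\ne0$. The discriminant of $(F,\varpi_v)$ has logarithmic absolute value $-\ell_v+O(\epsilon_v)$. The product of its $(-k)$-th power with $b_v^{12}$ does not depend on the choice of differential, and is thus a fixed nonzero algebraic number. By the product formula,
\begin{equation}\label{E.lead}
\sum_v\log|b_v|=-k\ell/12+O(|k|).
\end{equation}

In case (a), apply this to $j$ at a pole $x$. Cauchy's inequality on $D(x,\rho_v)$ and Lemma \ref{L.j} give $\log|b_v|\le\osc V+O(s\kappa_v)$. This proves \eqref{E.osc}.

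In case (b), apply it to $f_a$ at $x\in\lambda^{-1}(a)$. The divisors of $f_a$ and of the $\lambda-b$, $b\in A$, are supported on $S$. So \eqref{E.trop} gives $\log|b_v|=L_{f_a}(t(x))+O(s\kappa_v)$. Take $y\in\Theta_v$ with $t(y)=t(x)$. For $b\ne a$, the identity $\lambda(y)-a=(\lambda(y)-b)-(\lambda(x)-b)$ and \eqref{E.trop} give $L_{\lambda-a}(t(x))\le L_{\lambda-b}(t(x))+O(s\kappa_v)$. Hence $\log|b_v|=V(t(x))+O(s\kappa_v)$, and
$$
\sum_vV_v(t(x))=-n_x(1-\alpha_a)\ell+O(s\kappa).
$$
The coefficient of $\ell$ is an integer for $a=a_0$, and lies in $\frac1{12}\Z\setminus\Z$ when $x$ is bad. Subtracting the two relations proves \eqref{E.osc}.

\medskip

{\bf Oscillation costs energy}. Let $C$ be a large absolute constant. We claim that
\begin{equation}\label{E.claim}
\ell_v\ge Cs^3\kappa_v\quad\hbox{and}\quad\osc V>\ell_v/24\qquad\hbox{imply}\qquad I_v\gg s^{-70}\ell_v .
\end{equation}
Since always $\osc V\ll s\ell_v$, this gives $\osc V\le\ell_v/24+O(s^{70}I_v+s^4\kappa_v)$ at each place where the second hypothesis fails or the first fails, and $\osc V\ll s^{71}I_v$ at the others. With \eqref{E.osc} the lemma follows.

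To prove \eqref{E.claim}, mark the points of $t(S)$ on $\Sigma_v$. In case (a) mark also the break points of $V$ and the images of the zeros of $j$. There are $O(s)$ marks. Remove their $R$-neighbourhoods, where $R$ is a small absolute multiple of $\ell_v/s^2$, chosen so that $V$ has variation at most $\ell_v/48$ on the part removed. On one of the remaining arcs $J$ the oscillation of $V$ is $\gg\ell_v/s$, and so $|J|\gg\ell_v/s^2$. By taking $C$ large we make $R$ exceed any prescribed multiple of $s\kappa_v$.

In case (a), $V$ is affine and positive on the $R$-neighbourhood of $J$, and $V\ll s\ell_v$ by Lemma \ref{L.j}.

\smallskip

{\it Case} (a), {\it $v$ finite}. By Lemma \ref{L.finite}(i) we have $\phi_v''=1/\ell_v-\gamma V^{-3}$ on $J$. The function $\log V$ is monotone and changes by $\gg s^{-2}$ along the middle third of $J$. So on one of the outer thirds $\phi_v''$ has constant sign and size $\gg1/(s^2\ell_v)$. Therefore
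$$
I_v\ge\int_J(\phi_v')^2\,dt\gg\frac{|J|^3}{s^4\ell_v^2}\gg s^{-10}\ell_v .
$$

\smallskip

{\it Case} (a), {\it $v$ infinite}. Consider the function
$$
\max_{\gamma\in SL_2(\Z)}\im\gamma\omega=\frac1{2\pi}\log^+|j|+O(1)
$$
along a path of length $|J|$ crossing $t^{-1}(J)$. By Lemma \ref{L.j} it stays $\ll s\ell_v$ and changes by $\gg\ell_v/s$. Its logarithm is $1$-Lipschitz for the hyperbolic metric, so $\vartheta\gg1/(s^2\ell_v)$ somewhere on the path. Lemma \ref{L.rigid} gives $I_v\gg s^{-64}R^3/\ell_v^2\gg s^{-70}\ell_v$.

\smallskip

{\it Case} (b). Some $L_{\lambda-a}$ has slope $k\ne0$ on $J$. Above the $R/2$-neighbourhood of $J$, the function $\lambda-a$ is a constant times $u^{-k}(1+f_1)$. Here $|f_1|<1$ for finite $v$, while $f_1\ll se^{-R/2}$ for infinite $v$, by the product expansion of theta functions. So the image of this region under $\lambda$ contains a round annulus $\mathcal N$ centred at $a$, which contains $\lambda(t^{-1}(J))$ with collars of logarithmic width $R/3$ to spare. It contains no point of $A$.

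For $b\in A$ enclosed by $\mathcal N$, the function $L_{\lambda-b}$ has slope $k$ on $J$. For the other $b$ it has slope $0$ and exceeds $L_{\lambda-a}$. So $V$ has slope $12k(1-\alpha)$ on $J$, where $\alpha$ is the sum of the enclosed $\alpha_b$. Thus $\alpha\ne1$. Since $\chi\le2$, either $\alpha\notin\Z$ or one side of $\mathcal N$ has no bad point.

We deduce that
\begin{equation}\label{E.neck}
\beta_v(t^{-1}(J))\le|J|/(4\ell_v).
\end{equation}
It suffices to bound the mass of $\lambda(t^{-1}(J))$ for $\lambda_*\beta_v$, which is the probability measure attached to $\sigma$ on $\P_1$.

For infinite $v$ this measure is a multiple of $|dw|^2$. On $\mathcal N$ we can expand $dw=\sum_nb_n(\lambda-a)^{n-1}d\lambda$, with $n$ in a class $\pm\alpha+\Z$. In both alternatives the exponent $n=0$ is absent, so $|n|\ge1/12$. The terms are orthogonal on circles. The mass in question is therefore $O(e^{-R/18})$, which gives \eqref{E.neck}.

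For finite $v$ the mass is zero. If one side has no bad point, this is Lemma \ref{L.finite}(ii). Suppose that $\alpha\notin\Z$. After trimming $\mathcal N$ and extracting a twelfth root of $\lambda-a$, the scheme becomes constant. If $|j|\le1$, we conclude as at the end of the proof of Lemma \ref{L.finite}. If $|j|>1$, the scheme is a quadratic twist of a constant Tate curve, and $2\alpha$ is odd. On the cover $z^2=\lambda-a$ we then have $U(z)U(-z)\in Q^\Z$. So $\ha$ and $\hb$ are both constant, and the measure vanishes by \eqref{E.betti}.

Finally let $\psi$ be the tent function on $J$ with slopes $\pm1$, viewed on $F_v$. Its Dirichlet integral is $|J|$, and \eqref{E.neck} gives $\int\psi\,d(\nu_v-\beta_v)\ge|J|^2/(8\ell_v)$. By the Cauchy--Schwarz inequality, $I_v\gg|J|^3/\ell_v^2\gg s^{-6}\ell_v$. This proves \eqref{E.claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.energy}]
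Put $H=\ell+\kappa$. Lemma \ref{L.S}, with $n^3$ in place of $n$, gives $n^2h(x-y)\ll n^8I+sH/n$ for $x,y\in S$. Inserting this in Lemma \ref{L.HS}, we obtain
\begin{align}
\kappa&\ll s^2\big(n^8I+sH/n+\log n\big),\label{E.kappa}\\
\sum_{x\ne y\in S}\ \sum_{v\mid\infty}\xi_v(x-y)&\ll s^2\big(n^8I+(sH+\log n)/n\big).\label{E.xi}
\end{align}
By Lemma \ref{L.ell}, $H\le(2s)^{O(1)}(I+\kappa)$. Substitute \eqref{E.kappa}, with $n$ a large fixed power of $2s$. The term in $H$ is absorbed, leaving
$$
H\le(2s)^{O(1)}(I+1).
$$

We next show that $I\ge(2s)^{-O(1)}$. We may assume $I\le1$, so that $H\le(2s)^{O(1)}$. Choose a new fixed power $n$ of $2s$, so large that $I\le n^{-9}$ forces the left side of \eqref{E.xi} to be at most $1$. If $I>n^{-9}$ we are done. Otherwise there is a set of infinite places of weight at least $1/3$ on which $\ell_v\le3\ell$ and all $\xi_v(x-y)\le3$. At these places $\rho_v\gg n^{-2}$, and Lemma \ref{L.arch} gives the required bound.

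Hence $H\le(2s)^{O(1)}I$. Lemma \ref{L.S} with $n=1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T.base}}

Let $x_1,\dots,x_N$ be distinct points of $T\setminus S$ in a coset of a group of rank $r$. Put $d_{i,v}=\min_{y\in S}\|x_i-y\|_v$. Take $\rho_{i,v}=d_{i,v}e^{-c_0\epsilon_v}$ for finite $v$ and $\rho_{i,v}=d_{i,v}/(2N)$ for infinite $v$, and write $\delta_{i,v}=\delta_{x_i,\rho_{i,v}}$. By Lemmas \ref{L.finite}(ii) and \ref{L.infinite}(i), $m_v(x_i,\rho_{i,v})$ is $0$ at finite places and $O(N^{-2})$ at infinite ones. So \eqref{E.jensen} and Lemma \ref{L.bad} give
\begin{equation}\label{E.cross}
\sum_v\langle\beta_v,\delta_{i,v}\rangle_v\ge h(x_i)+I/2-O(N^{-2}).
\end{equation}
By \eqref{E.green}, $-\sum_v\log d_{i,v}\le\sum_{y\in S}(h(x_i-y)+O(\ell))$. With \eqref{E.circles} and Proposition \ref{P.energy}, this shows that
$$
1+\sum_v\langle\delta_{i,v},\delta_{i,v}\rangle_v\le(2s)^{O(1)}\log(2N)\,(h(x_i)+I).
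$$

Take weights $\gamma_i\ge0$ with sum $\gamma$, and $0\le\theta\le1$. Apply positivity to $\sum_i\gamma_i\delta_{i,v}-\theta\gamma\beta_v$ and sum over $v$. Use \eqref{E.circles}, \eqref{E.cross} and the identity
$$
\sum_{i,k}\gamma_i\gamma_kh(x_i-x_k)=2\gamma\sum_i\gamma_ih(x_i)-2h\Big(\sum_i\gamma_ix_i\Big),
$$
where $h$ is viewed as a positive definite quadratic form on $F(\Qbar)\otimes\R$. The errors total $O(\gamma^2/N^2)=O(\sum\gamma_i^2)$. With $B=(2s)^{O(1)}\log(2N)$ we obtain
\begin{equation}\label{E.main}
\begin{aligned}
2h\Big(\sum_i\gamma_ix_i\Big)+\theta(1-\theta)\gamma^2I\le{}&2(1-\theta)\gamma\sum_i\gamma_ih(x_i)\\
&+B\sum_i\gamma_i^2(h(x_i)+I).
\end{aligned}
\end{equation}

\medskip

{\bf Small points}. Suppose that $N_0$ of the points have $h(x_i)\le I/8$. Give them weight $1$ and the others weight $0$, and take $\theta=1/2$. Then $N_0^2I/4\le N_0^2I/8+2BN_0I$. Since $I>0$, we get $N_0\le16B$.

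\medskip

{\bf The other points}. These satisfy $h(x_i)+I\le9h(x_i)$. Put $\mathbf u_i=x_i/h(x_i)^{1/2}$. Taking $\theta=1$ in \eqref{E.main} gives $h(\sum\gamma_i\mathbf u_i)\le\frac92B\sum\gamma_i^2$ for all $\gamma_i\ge0$. Separating positive and negative coefficients, we get
$$
h\Big(\sum_i\gamma_i\mathbf u_i\Big)\le9B\sum_i\gamma_i^2\qquad\hbox{for all }\gamma_i\in\R .
$$
So the Gram matrix of the unit vectors $\mathbf u_i$ has eigenvalues at most $9B$. Its rank is at most $r+1$ and its trace is $N-N_0$. Hence $N-N_0\le9B(r+1)$.

\medskip

Altogether $N\le(2s)^{O(1)}(r+1)\log(2N)$. This gives $N\le(2s)^{O(1)}(r+1)\log(r+2)$. The points of $S$ add at most $14s$, and the theorem is proved over $\Qbar$. \qed

\subsection{Proof of Theorem \ref{T.main}}

By \eqref{E.chi}, at most $24d$ points of $F_b$ lie above bad points of $\E$. The other points of $\T\cap F_b$ are torsion values of the pull-back of $\sigma$. If $F_b$ is not special, Theorem \ref{T.base} applies with $s=24d$: we are in case (a) if $\E$ is non-isotrivial, and in case (b) otherwise.

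If $F_b$ is special, the pull-back becomes a product $F'\times E_0$ over an unramified cover $F'\to F_b$. The section becomes a map $F'\to E_0$, nonconstant because $\hat h(\sigma)>0$. It is thus an isogeny followed by a translation. Its torsion values form a coset of the torsion subgroup of $F'$, whose image in $F_b$ is the required coset. \qed

\appendix

\section{From $\Qbar$ to $\C$}

Take complex data as in Theorem \ref{T.base}, and distinct torsion values $x_1,\dots,x_N$ in a coset of a group of rank $r$. Let $n$ be the order of $\sigma(x_1)$. All of this is defined over the function field of a variety over $\Qbar$.

Specialise at an algebraic point of a sufficiently small dense open subset of this variety. Then $F$ stays smooth, the $x_i$ stay distinct and away from the bad points, and $n\sigma$ stays nonzero. The zeros and poles of the coefficients and discriminant of a Weierstrass equation stay distinct and keep their orders. So the number of bad points and the degree of $j$ are preserved. In case (b) the same holds on $\P_1$, and $\deg\lambda$ and $\chi$ are preserved too.

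The points $\sigma(x_i)$ remain torsion, and $n\sigma(x_1)=0$ still holds. The specialised section is not torsion, because torsion sections inject into a smooth fibre and $n\sigma\ne0$. Finally, the linear relations among the $x_i-x_1$ persist, so these points still generate a group of rank at most $r$. The bound for $N$ over $\Qbar$ therefore gives the same bound over $\C$. \qed

\end{document}
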